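\documentclass[runningheads,envcountsame,envcountsect,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bad}{\operatorname{bad}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}
\title{The Maximum Bondage Number of Graphs\\ of Maximum Degree $\Delta$ Is $2\Delta-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Maximum Bondage Number}
\institute{}
\maketitle

\begin{abstract}
The bondage number $b(G)$ counts the edges that must be removed from a graph $G$ to make its domination number grow.
A graph of maximum degree $\Delta$ satisfies $b(G)\le 2\Delta-1$, and the best possible bound in terms of $\Delta$ has been sought since 1990.
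Fink et al.\ conjectured the bound $\Delta+1$, and Teschner later conjectured $3\Delta/2$.
Two cubic counterexamples to the latter were found recently, but for large $\Delta$ the answer was only known to lie between about $3\Delta/2$ and $2\Delta-1$.
We show that the answer is exactly $2\Delta-1$ for every $\Delta$.
More strongly, for all $\Delta\ge4$ and $1\le d\le 2\Delta-1$, there are connected bipartite $\Delta$-regular graphs of arbitrarily large girth with bondage number $d$.
The graphs are random lifts in which a separate dominating set is planted for every small set of edges of the base graph.
We determine the structure of all their minimum dominating sets using entropy and Fourier analysis.
\end{abstract}

\section{Introduction}
A set of vertices dominates a graph $G$ if it meets every closed neighborhood, and $\gamma(G)$ denotes the smallest size of such a set.
Removing edges can only increase $\gamma(G)$.
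The least number of edges whose removal does increase it is the \emph{bondage number} $b(G)$~\cite{BHNS,FJKR}.
Hamada, Morimoto, and Ono~\cite{HMO} recently showed that deciding $b(G)\le d$ is $\Theta_2^{\mathrm P}$-complete for each fixed $d\geq 1$ and $\Sigma_2^{\mathrm P}$-complete in general.

The basic extremal question is how large $b(G)$ can be when $G$ has maximum degree $\Delta$.
If we delete every edge at two adjacent vertices $u$ and $v$, then both must belong to any dominating set, whereas in $G$ one of them could be dropped.
Hence~\cite{BHNS,FJKR}
\begin{equation}\label{eq:upper}
 b(G)\le \deg(u)+\deg(v)-1\le 2\Delta-1 .
\end{equation}
This bound was long expected to be far from the truth.
Fink et al.~\cite{FJKR} conjectured that $b(G)\le\Delta+1$.
After this was refuted, Teschner~\cite{T95} conjectured in 1995 that $b(G)\le 3\Delta/2$.
In 2026, Yavari~\cite{Yav} and Srivastava~\cite{Sri} each found a cubic graph with bondage number $5$.
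These two graphs, on $18$ and $24$ vertices, exceed Teschner's bound by $1/2$.
They leave open whether it holds for larger degrees, or at least asymptotically.

We answer the extremal question for all degrees by showing that \eqref{eq:upper} is always attained.
For $\Delta\ge4$ it is attained even by bipartite graphs of arbitrarily large girth.

\subsection{Related work}
The first counterexample to the bound $\Delta+1$ is due to Teschner~\cite{T93}.
Hartnell and Rall~\cite{HR94} and Teschner~\cite{T96} then proved that $b(K_t\,\square\,K_t)=3(t-1)=3\Delta/2$ for $t\geq3$.
To our knowledge, no graph with $\Delta\ge4$ and $b(G)>3\Delta/2$ was previously known.
Teschner~\cite{T95} proved his conjecture when $\gamma(G)\le3$.
Kang and Yuan~\cite{KY} showed that planar graphs satisfy $b(G)\le\min\{8,\Delta+2\}$, and Gagarin and Zverovich~\cite{GZ} obtained bounds on other surfaces.
Xu's survey~\cite{Xu} covers many further results.

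Hartnell and Rall~\cite{HR99} strengthened \eqref{eq:upper} to $b(G)\le 2\overline d(G)-1$ for connected graphs, where $\overline d(G)$ is the average degree.
Hamada et al.~\cite{HMO} use this inequality to bound $b(G)$ in terms of treewidth, which is a step in their fixed-parameter algorithm.

Our methods come from other areas.
Random lifts were introduced by Amit and Linial~\cite{AL02}.
Backhausz and Szegedy~\cite{BS} used a star--edge entropy inequality to show that random regular graphs are far from having perfect codes; Lemma~\ref{lem:entropy} adapts their argument to lifts that carry planted structure.
Kunisky and Yu~\cite{KuY} use lifts to plant small dominating sets in their study of certification algorithms.
We also use small-set expansion in product spaces~\cite{AG} and the Friedgut--Kalai--Naor theorem~\cite{FKN,JOW}.
The plan of proving that a nearly optimal set in a product depends on one coordinate follows work on independent sets in graph powers, such as~\cite{ADFS}.

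\subsection{Our contributions}

\begin{theorem}\label{thm:main}
Let $\Delta\ge4$, $1\le d\le2\Delta-1$, and $g\ge3$ be integers.
There is a connected bipartite $\Delta$-regular graph $G$ of girth at least $g$ with $b(G)=d$.
\end{theorem}

Combining the case $d=2\Delta-1$ with $b(K_2)=1$, $b(C_4)=3$, and the computer-verified cubic examples~\cite{Sri,Yav}, we obtain the following.

\begin{corollary}
For every $\Delta\ge1$, the largest bondage number of a graph of maximum degree $\Delta$ is $2\Delta-1$.
\end{corollary}

Thus Teschner's conjecture fails for every $\Delta\ge3$, and no bound of the form $c\Delta+o(\Delta)$ with $c<2$ holds.
The Hartnell--Rall bound $2\overline d(G)-1$ is also attained for every positive integer value of $\overline d(G)$.

The proof of Theorem~\ref{thm:main} uses no computation and has three parts.
\begin{itemize}
\item We study random lifts whose vertices carry prescribed types. In such a lift, dense subgraphs and almost perfect codes can occur only if the types account for them. The constants do not depend on the number of types. (Section~\ref{sec:lifts})
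\item We take a large base graph $B$. For every set $F$ of at most $d-1$ edges of $B$, we plant in a lift $G$ of $B$ a dominating set that uses no edge over $F$. These sets are planted independently, are almost perfect codes, and all have exactly the same size. (Section~\ref{sec:construction})
\item We prove that the planted sets are minimum. Any dominating set that is no larger must be close to one of them, and a small improving exchange would create a dense subgraph that $G$ does not have. (Section~\ref{sec:minimum})
\end{itemize}

\section{Preliminaries}
Graphs are simple, and they are finite except for the regular tree in Section~\ref{sec:construction}.
We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N(v)$ and $N[v]$ for open and closed neighborhoods.
A set $D\subseteq V(G)$ is \emph{$\eta$-perfect} if $|N[v]\cap D|=1$ for all but at most $\eta|G|$ vertices $v$.
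A graph $W$ with at least one vertex is \emph{$\eps$-dense} if $e(W)\ge(1+\eps)|W|$.
It is \emph{minimally $\eps$-dense} if, in addition, no proper subgraph is $\eps$-dense.
In that case every $U\subseteq V(W)$ meets at least $(1+\eps)|U|$ edges, as one sees by considering $W-U$.
In particular, $W$ then has minimum degree at least two.

We fix $\Delta\ge4$ from now on. A \emph{constant} is a quantity that depends only on $\Delta$.
Logarithms are natural, $H$ denotes Shannon entropy, and $\phi(t)=-t\log t$.
A \emph{bit} is a $\{0,1\}$-valued random variable.
The \emph{standardization} of a nonconstant bit $\xi$ is $(\xi-\E\xi)/\sqrt{\Var\xi}$.
Given finitely many independent bits, the products of their standardizations form an orthonormal basis for the functions of these bits.

The next two lemmas are forms of known results~\cite{AG,FKN,JOW}. We include proofs of the versions that we need.

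\begin{lemma}\label{lem:product}
Let $\mathcal P$ be a finite set of laws of pairs of bits. Suppose that in each of them either one bit is constant or the correlation coefficient lies in $(-1,1)$.
There are $\rho<1$ and $\kappa>0$, depending only on $\mathcal P$, with the following property.
Let $(\xi_k,\xi'_k)_k$ be finitely many independent pairs with laws in $\mathcal P$, and put $\xi=(\xi_k)_k$ and $\xi'=(\xi'_k)_k$. Then
\begin{enumerate}
\item[(a)] $\Var(f(\xi)-f'(\xi'))\ge(1-\rho)\Var f(\xi)$ for all real functions $f,f'$;
\item[(b)] $\Pr(\xi\in A,\ \xi'\in A')\le\bigl(\Pr(\xi\in A)\Pr(\xi'\in A')\bigr)^{1/2+\kappa}$ for all sets $A,A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho\in(0,1)$ bound the absolute values of the correlation coefficients.
Expanding in the two product bases gives $|\operatorname{Cov}(f,f')|\le\rho\sqrt{\Var f\,\Var f'}$, which implies (a).

For (b), it suffices to find $p\in(1,2)$ such that $\E[ff']\le\|f\|_p\|f'\|_p$ for all $f,f'\ge0$.
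This inequality passes to products by conditioning on one pair at a time, so consider a single pair.
If one bit is constant, any $p\geq1$ works.
Otherwise we may scale so that $f=1+a\chi$ and $f'=1+a'\chi'$, where $\chi,\chi'$ are the standardizations. Then
\[
\E[ff']\le1+\rho|aa'|\le\sqrt{(1+\rho a^2)(1+\rho a'^2)} .
\]
By Taylor's formula, $(\|1+a\chi\|_p^2-1)/a^2$ extends continuously to the compact set $\{a:1+a\chi\ge0\}\times[1,2]$, with value $p-1$ at $a=0$.
It equals $1$ when $p=2$.
Hence it is at least $\rho$ for all these $a$ once $p$ is close enough to $2$.
The same holds for $\chi'$, and $\mathcal P$ is finite.
\end{proof}

\begin{lemma}\label{lem:fkn}
Let $f$ be a $\{0,1\}$-valued function of finitely many independent bits, and suppose that $\|f-\ell\|_2\le\eps$ for an affine function $\ell$ of the bits.
Then some $\{0,1\}$-valued function $f^*$ of at most one bit satisfies $\Pr(f\ne f^*)=O(\eps)$, with an absolute implied constant.
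\end{lemma}
\begin{proof}
Assume $\eps\le1$.
Split the bits arbitrarily into two groups $x$ and $z$, and write $\ell=U(x)+V(z)$.
Let $x',z'$ be independent copies.
Let $\Omega$ be the event that $|f-\ell|<1/4$ at all four points of $\{x,x'\}\times\{z,z'\}$. Then $\Pr(\Omega)\ge1-64\eps^2$.

The events $|U(x)-U(x')|>1/2$ and $|V(z)-V(z')|>1/2$ are independent.
They cannot both occur on $\Omega$, since $f$ would then take three different values.
So one of them, say the first, has probability at most $8\eps$.
If it fails and $\Omega$ holds, then $f(x,z)=f(x',z)$. Therefore
\[
\Var U=\tfrac12\|U(x)-U(x')\|_2^2\le\|f(x,z)-f(x',z)\|_2^2+4\eps^2\le76\eps .
\]
Thus in every splitting of the terms of $\ell$, one part has variance at most $76\eps$.
If a single term has larger variance, the others have total variance at most $76\eps$.
If no term does, adding terms to one part until its variance exceeds $76\eps$ shows that $\Var\ell\le228\eps$.
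In both cases $\|f-\ell'\|_2^2=O(\eps)$ for a function $\ell'$ of at most one bit.
Round $\ell'$ to the nearer of $0$ and $1$.
\end{proof}

\section{Random Lifts with Types}\label{sec:lifts}
Let $B$ be a $\Delta$-regular graph.
A \emph{template} over $B$ consists of a finite set $\cT$ of \emph{types} and, for every $y\in V(B)$, a probability law $\mu_y$ on $\cT^{N[y]}$ with rational values.
For every edge $xy$, we require $\mu_x$ and $\mu_y$ to have the same marginal on $\cT^{\{x,y\}}$.

Let $n$ be a common multiple of all denominators. We define a random graph $G$ on $n|B|$ vertices.
For each $y\in V(B)$, take a set $V_y$ of $n$ vertices, called the \emph{fiber} over $y$.
Assign to each of them a \emph{star} $s\in\cT^{N[y]}$ so that each $s$ is used exactly $n\mu_y(s)$ times.
We regard $y$ as part of the data of $s$.
The \emph{type} of such a vertex is $s(y)$.
A \emph{half-edge} is a pair $(v,x)$ with $v\in V_y$ and $x\in N(y)$.

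A \emph{class} $c$ consists of an edge $xy$ of $B$ and an assignment $a\in\cT^{\{x,y\}}$ of positive probability.
It has two \emph{sides}.
One consists of the half-edges $(v,x)$ with $v\in V_y$ whose star restricts to $a$, and the other is defined with $x$ and $y$ exchanged.
They have the same size $n_c$.
Independently for each class, join the two sides by a uniformly random perfect matching.

The resulting graph $G$ is a lift of $B$: the edges over each edge $xy$ form a perfect matching between $V_x$ and $V_y$.
So $G$ is $\Delta$-regular, its girth is at least that of $B$, and it is bipartite if $B$ is.
The star of a vertex lists the actual types in its closed neighborhood.
When $|\cT|=1$, we recover the usual random $n$-lift.
We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$, the template being fixed''.

\subsection{Dense subgraphs}
For a subgraph $W$ of $G$ with $m_c$ edges in class $c$, put
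\[
L(W)=\sum_{c:\,m_c>0}m_c\log(n_c/m_c).
\]
The next lemma says that most edges of a minimally dense subgraph lie in classes of which it uses a constant fraction.

\begin{lemma}\label{lem:dense}
Let $0<\eps\le1$ and $C=2^{\Delta+3}/\eps$.
For every template, whp every minimally $\eps$-dense subgraph $W$ of $G$ satisfies $L(W)\le C\,e(W)$.
\end{lemma}
\begin{proof}
Fix the numbers $m_c$. They determine $m=e(W)\geq1$ and $L=L(W)$.
Give each edge and half-edge of class $c$ the value $m_c/n_c$.
For a set $I$ of half-edges, let $w(I)$ be the product, over the vertices that occur in $I$, of the largest value of a half-edge of $I$ at that vertex.
The values of all half-edges sum to $2m$, so
\[
\sum_I w(I)\le\prod_{v\in V(G)}\Bigl(1+2^\Delta\sum_x\operatorname{value}(v,x)\Bigr)\le\exp(2^{\Delta+1}m).
\]

Suppose that $I$ is the set of half-edges of a minimally $\eps$-dense subgraph $W$ with these numbers $m_c$.
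For $t\ge0$, let $U_t$ be the set of vertices of $W$ at which all edges of $W$ have value less than $e^{-t}$.
At least $(1+\eps)|U_t|$ edges of $W$ have value less than $e^{-t}$.
Integrating over $t$ gives $L\ge(1+\eps)\log(1/w(I))$.
Hence there are at most $\exp(L/(1+\eps)+2^{\Delta+1}m)$ possibilities for $I$.

A given $I$ is matched to itself with probability $\prod_c\binom{n_c}{m_c}^{-1}\le e^{-L}$.
If $L>Cm$, the probability that such a $W$ exists is therefore at most
\[
\exp(-\eps L/2+2^{\Delta+1}m)\le\exp(-\eps L/4)\le e^{-m}.
\]
For a fixed vector $(m_c)$, the middle expression tends to $0$ as $n\to\infty$.
The last expression is summable over all vectors, because the number of classes is fixed.
The lemma follows by dominated convergence.
\end{proof}

\subsection{Almost perfect codes}
For $D\subseteq V(G)$ and a half-edge $(v,x)$, consider the side containing $(v,x)$. Let $p_D(v,x)$ be the fraction of its half-edges whose vertex lies in $D$.

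\begin{lemma}\label{lem:entropy}
For every $\zeta>0$ there is $\eta>0$, depending only on $\Delta$ and $\zeta$, with the following property.
For every template, whp every $\eta$-perfect set $D$ in $G$ satisfies
\[
\E\bigl(1_D(v)-p_D(v,x)\bigr)^2\le\zeta ,
\]
where $(v,x)$ is a uniformly random half-edge.
\end{lemma}
\begin{proof}
Order the neighbors of each vertex of $B$, and lift these orders to $G$.
Given $D$, let $v_0$ be a uniformly random vertex, with star $s$ and neighbors $v_1,\dots,v_\Delta$.
Put $\pi=\{i:v_i\in D\}\subseteq\{0,\dots,\Delta\}$.
Choose $j\in\{1,\dots,\Delta\}$ uniformly.
Let $a$ be the side containing the $j$th half-edge at $v_0$, and put $\sigma=(1_D(v_0),1_D(v_j))$.

\emph{Counting.}
There are polynomially many possible laws of $(s,\pi)$, and each determines the law of $(a,\sigma)$. Fix one.
At most $\exp(|G|\,H(\pi\mid s))$ assignments of patterns $\pi$ to the vertices have this law.
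Such an assignment prescribes $\sigma$ on every half-edge.
The probability that the matching in a class respects the prescription is either zero or the reciprocal of the multinomial coefficient that counts the arrangements of $\sigma$ on one side.
So the assignment comes from a set $D$ with probability at most $n^{O(1)}\exp(-\frac\Delta2|G|\,H(\sigma\mid a))$.
By a union bound, whp every set $D$ satisfies
\begin{equation}\label{eq:staredge}
H(\pi\mid s)\ge\tfrac\Delta2H(\sigma\mid a)-\eta .
\end{equation}

\emph{Comparing the entropies.}
Let $D$ be $\eta$-perfect.
In this proof, $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly in the template, $n$, and $D$.
Uniformity holds because $\pi$ has at most $2^{\Delta+1}$ values and $\phi$ is uniformly continuous on $[0,1]$.
Let $Y$ be the element of $\pi$ if $|\pi|=1$, and let $Y=0$ otherwise.
Put $q_i=\Pr(Y=i\mid s)$ and $t=1-q_0$. Sums over $i$ below run from $1$ to $\Delta$.
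Since $\Pr(|\pi|\ne1)\le\eta$,
\[
H(\pi\mid s)=\E\phi(q_0)+\E\sum_i\phi(q_i)+o(1).
\]
Reversing the random half-edge shows that
\[
h:=\E\phi(\Pr(v_0\in D\mid a))=\E\phi(\Pr(v_j\in D\mid a)).
\]
As $\Pr(\sigma=(1,1))\le\eta$, we have $H(\sigma\mid a)=2h+\E\phi(\Pr(\sigma=(0,0)\mid a))+o(1)$.
The pair $(s,j)$ determines $a$, so concavity of $\phi$ gives
\begin{gather*}
h\ge\E\phi(q_0)-o(1),\qquad h\ge\tfrac1\Delta\E\sum_i\phi(q_i)-o(1),\\
\E\phi(\Pr(\sigma=(0,0)\mid a))\ge\tfrac1\Delta\E\sum_i\phi(t-q_i)-o(1).
\end{gather*}
The right side of \eqref{eq:staredge} contains $\Delta$ copies of $h$.
Apply the first bound to one copy and the second bound to the others.
After cancellation and multiplication by $\Delta$, we obtain
\begin{equation}\label{eq:psi}
\E\Psi(q)\le o(1),\qquad\text{where }\Psi(q)=\tfrac\Delta2\sum_i\phi(t-q_i)-\sum_i\phi(q_i).
\end{equation}

\emph{Positivity.}
The function $\Psi$ vanishes at point masses. We claim that it is positive at all other probability vectors $q$.
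Such a vector has $t>0$, and with $r_i=q_i/t$ for $i\geq1$,
\[
\Psi(q)=t\Bigl[\tfrac\Delta2\sum_i\phi(1-r_i)-H(r)\Bigr]+\Bigl(\tfrac{\Delta(\Delta-1)}2-1\Bigr)\phi(t).
\]
The bracket vanishes when $r$ is a point mass, so it suffices to show that it is positive otherwise.
The function $u\mapsto\phi(1-u)$ is strictly concave and vanishes at $0$.
If all $r_i\le1/2$, then $\phi(1-r_i)\ge r_i\log2$, and so
\[
\tfrac\Delta2\sum_i\phi(1-r_i)\ge\tfrac\Delta2\log2\ge\log\Delta\ge H(r).
\]
The first inequality is strict if $r$ is uniform, and the last is strict if it is not.
Otherwise, say $r_1=1-u$ with $0<u<1/2$. Put $h_2=\phi(u)+\phi(1-u)\ge2u\log2$.
Subadditivity gives $\sum_i\phi(1-r_i)\ge h_2$, while
\[
H(r)\le h_2+u\log(\Delta-1)\le\bigl(1+\tfrac12\log_2(\Delta-1)\bigr)h_2<\tfrac\Delta2h_2 .
\]
This proves the claim.

By compactness, \eqref{eq:psi} now gives $\E H(q)=o(1)$.
Hence $H(\pi\mid s)=o(1)$, and $h=o(1)$ by \eqref{eq:staredge}.
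The expectation in the lemma equals $\E[p_D(1-p_D)]$, which is at most $\E\phi(p_D)=h$.
\end{proof}

\subsection{The base graph}
We use two published facts about the usual random $n$-lift of a fixed connected $\Delta$-regular graph.
First, its edge expansion is whp at least a positive number depending only on the fixed graph~\cite{AL06}.
Second, its numbers of cycles of lengths $3,\dots,g$ converge jointly to independent Poisson variables~\cite{GJR}.
In particular, the probability that its girth is at least $g$ has a positive limit.

\begin{lemma}\label{lem:base}
There is a constant $\delta_0\in(0,1)$ such that, for every $g$, some bipartite $\Delta$-regular graph $B$ of girth at least $g$ has the following properties.
\begin{enumerate}
\item[(B1)] At least $\delta_0|A|$ edges leave each vertex set $A$ with $|A|\le|B|/2$.
\item[(B2)] Each vertex set $A$ with $|A|\le\delta_0|B|$ spans at most $\frac{11}{10}|A|$ edges.
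\item[(B3)] $B$ has no $\delta_0$-perfect set.
\end{enumerate}
\end{lemma}
\begin{proof}
By the two facts above, it suffices to show that the random $n$-lift of $K_{\Delta,\Delta}$ satisfies (B2) and (B3) whp for a small constant $\delta_0$.

A set $A$ spanning more than $\frac{11}{10}|A|$ edges contains a minimally $\frac1{10}$-dense subgraph.
By Lemma~\ref{lem:dense}, this subgraph has at least $e^{-C}n$ edges in some class.
These edges form a matching, so $|A|\ge e^{-C}n$. This gives (B2).

Let $D$ be $\eta$-perfect, and let $p_y$ be its density in the fiber $V_y$.
By Lemma~\ref{lem:entropy}, we have $\sum_yp_y(1-p_y)\le2\Delta\zeta$ if $\eta$ is small enough.
Hence $|D|/n=\sum_yp_y$ is within $4\Delta\zeta$ of an integer.
On the other hand, $(\Delta+1)|D|=\sum_v|N[v]\cap D|$ shows that $|D|/n$ is within $2\Delta\eta$ of $2\Delta/(\Delta+1)$, which is not an integer.
For small $\zeta$ and $\eta$ this is impossible, which gives (B3).
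\end{proof}

\section{Planting Dominating Sets}\label{sec:construction}

\subsection{Avoiding $2\Delta-2$ edges in a tree}
The following lemma is the only place where the exact value $2\Delta-2$ matters.

\begin{lemma}\label{lem:tree}
Let $K$ be a ball in the infinite $\Delta$-regular tree $\TT$, and let $F$ be a set of at most $2\Delta-2$ edges inside $K$.
There are sets $X\subseteq V(\TT)$ and $U\subseteq K$ such that
\begin{enumerate}
\item[(i)] $X$ contains no endpoint of an edge of $F$;
\item[(ii)] $|N[y]\cap X|$ equals $0$ for $y\in U$ and $1$ for $y\notin U$;
\item[(iii)] either $|U|\le1$, or $U$ consists of the two ends of an edge outside $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the set of endpoints of $F$. We use the following greedy procedure.
Choose a root and put it either in $U$ or, provided it is not in $Z$, in $X$.
Process the other vertices $y$ in order of depth.
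If $y$ or its parent lies in $X$, do nothing.
Otherwise add to $X$ one child of $y$ outside $Z$, and if there is no such child, add $y$ to $U$.
The result satisfies (i) and (ii).
A non-root vertex can enter $U$ only if it is \emph{blocked}, meaning that all its children lie in $Z$.

Call an ordered pair $(u,u')$ of adjacent vertices an \emph{arrow} if $N(u)\setminus\{u'\}\subseteq Z$.
Then $u$ has at least two neighbors in $K$, so $u\in K$.
Let $\TT(u,u')$ be the component of $\TT-uu'$ that contains $u$.

Suppose that these finitely many subtrees pairwise intersect.
By the Helly property of subtrees, some vertex of $K$ lies in all of them.
Take it as the root and put it in $U$.
No vertex is blocked, so $|U|=1$.

Otherwise, $\TT(u,u')$ and $\TT(v,v')$ are disjoint for two arrows.
The path from $u$ to $v$ then starts with $uu'$ and ends with $v'v$.
The set $A=(N(u)\setminus\{u'\})\cup(N(v)\setminus\{v'\})$ is an independent subset of $Z$ of size $2\Delta-2$.
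Hence every edge of $F$ meets $A$, and every vertex of $A$ lies on exactly one edge of $F$.
It follows that no interior vertex of the path lies in $Z$, and that every vertex other than $u$ and $v$ has at most two neighbors in $Z$.
Since $\Delta-1\ge3$, only $u$ and $v$ can be blocked, whatever the root is.

If $u$ and $v$ are adjacent, take $u$ as the root and put it in $U$.
Then $U\subseteq\{u,v\}$, and $uv\notin F$ because $uv$ does not meet $A$.
If they are not adjacent, take $v'$ as the root and put it in $X$.
Then $v$ is dominated, so $U\subseteq\{u\}$.
\end{proof}

\subsection{A random code for each edge set}
We next extend these local solutions to all of $B$.
We identify subsets of $N[y]$ with elements of $\{0,1\}^{N[y]}$.
Given weights $\omega\colon V(B)\to[0,1]$, call $x$ \emph{fractional} if $0<\omega(x)<1$.

\begin{lemma}\label{lem:scheme}
There are positive integer constants $M,R,C_0,g_0$ with the following property.
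Let $B$ be a $\Delta$-regular graph of girth at least $g_0$, and let $F$ be a set of at most $2\Delta-2$ of its edges.
Then there are weights $\omega\colon V(B)\to[0,1]$, sets $P\subseteq U\subseteq V(B)$, and for each $y\in V(B)$ a law $\nu_y$ on subsets of $N[y]$, such that:
\begin{enumerate}
\item[(S1)] All values of $\nu_y$ are multiples of $1/M$. A set with law $\nu_y$ contains each $x\in N[y]$ with probability $\omega(x)$, and never contains both $y$ and a neighbor of $y$.
\item[(S2)] This set is always empty if $y\in U$, and never empty if $y\notin U$. The endpoints of $F$ have weight $0$. Each vertex of $U\setminus P$ is joined to $P$ by an edge outside $F$. Distinct vertices of $P$ are at distance at least $3$.
\item[(S3)] $\sum_x\omega(x)+|P|=|B|/(\Delta+1)+C_0$.
\item[(S4)] Every $x$ with $\omega(x)>0$ has three neighbors $y$, each at distance at least $3$ from $P$, such that $\{x\}$ is the only set in the support of $\nu_y$ that contains $x$.
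\item[(S5)] If $N[y]$ contains a fractional vertex, then at least $\Delta-1$ neighbors of $y$ are fractional, and $\nu_y(\{x\})>0$ for every fractional $x\in N[y]$.
\item[(S6)] Every vertex that is not fractional is within distance $R$ of an endpoint of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta=1/(\Delta+1)$ and $\eps=\beta/(4\Delta)$.
Consider the three sequences given by
\[
(a_{-1},a_0)\in\{(0,0),(1,0),(0,1)\},\qquad a_{j+1}=\frac{1-a_j-a_{j-1}}{\Delta-1}\quad(j\ge0).
\]
Each reaches two consecutive zeros within two steps, and all later terms lie in $(0,\frac1{\Delta-1}]$.
Also $|a_{j+1}-\beta|\le\frac23\max\{|a_j-\beta|,|a_{j-1}-\beta|\}$.
So there is a constant $J\ge4$ such that $a_{J-1}$ and $a_J$ are within $\eps$ of $\beta$ in all three sequences.

\emph{Grouping the edges.}
Start with $r=0$ and with $Q$ equal to the set of endpoints of $F$.
While two vertices of $Q$ are at distance at most $2(r+J+20)$, remove one of them from $Q$ and add $2(r+J+20)$ to $r$.
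There are fewer than $4\Delta$ steps, so $r$ stays below a constant.
At the end, the balls $K_q$ of radius $r+J+20$ about the vertices $q\in Q$ are disjoint.
Each edge of $F$ lies inside the ball of radius $r$ about some $q\in Q$.

For large $g_0$, each $K_q$ induces a tree, which we root at $q$ and regard as a ball of $\TT$.
Apply Lemma~\ref{lem:tree} to the ball of radius $r$ about $q$ and the edges of $F$ inside it, obtaining $X_q$ and $U_q$.
Let $U=\bigcup_qU_q$, and let $P$ consist of one vertex from each nonempty $U_q$.

\emph{The weights.}
Put $r_0=r+5$.
At depths at most $r_0$ in $K_q$, let $\omega$ be the indicator of $X_q$.
For $1\le j\le J$, give a vertex at depth $r_0+j$ the weight $a_j$, where $a_{-1}$ and $a_0$ are the weights of its ancestors at depths $r_0-1$ and $r_0$.
These are not both $1$, since $X_q$ is independent.
Give the vertices at depth $r_0+J+1$ the weight $\beta+2\eps$, and all remaining vertices of $B$ the weight $\beta$.

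Choose a constant $M\ge1/\eps$ such that $\beta$, $\eps$, and all the $a_j$ with $j\le J$ are multiples of $1/M$.
Then $\sum_x(\omega(x)-\beta)+|P|$ is a multiple of $1/M$, and its absolute value is at most an integer constant $C_0$.
We obtain (S3) by adding $1/M$ to the weights of at most $2MC_0$ further vertices.
Since $|B|\ge g_0$, we can choose them so that the balls of radius $5$ about them are disjoint from one another and from all $K_q$.
Root these \emph{small balls} at their centers.

\emph{The laws.}
Let $\ex(y)=\sum_{x\in N[y]}\omega(x)-1$. It equals $-1$ on $U$.
At depths $r_0+J$, $r_0+J+1$, and $r_0+J+2$ of $K_q$, it lies in $[(2\Delta-4)\eps,2\Delta\eps]$, $[\eps,3\eps]$, and $\{2\eps\}$, respectively.
At depths $0$ and $1$ of a small ball, it equals $1/M$.
Everywhere else it is $0$.

For $y\in U$, let $\nu_y$ be concentrated on the empty set.
If $\ex(y)=0$, put $\nu_y(\{x\})=\omega(x)$ for $x\in N[y]$.
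If $\ex(y)>0$, choose two children $y_1,y_2$ of $y$. Their weights are at least $\beta>\ex(y)$. Put
\[
\nu_y(\{y_1,y_2\})=\ex(y),\qquad \nu_y(\{y_i\})=\omega(y_i)-\ex(y)\quad(i=1,2),
\]
and $\nu_y(\{x\})=\omega(x)$ for the other $x\in N[y]$.

Properties (S1)--(S3) and (S6) follow directly from the construction.
For (S5), note that within $K_q$ the children and siblings of a fractional vertex are fractional.
Moreover, all vertices of $B$ are fractional except possibly those at depth at most $r_0+2$ in some $K_q$.

For (S4), let $\omega(x)>0$. We show that at most one neighbor of $x$ is unsuitable.
Suppose first that $x$ is within distance $3$ of some $p\in P$.
This $p$ is unique, and $x\notin N[p]$ because $\omega$ vanishes on $N[p]$.
The $\Delta-1$ neighbors $y$ of $x$ that lead away from $p$ are at distance at least $3$ from $P$ and have $\ex(y)=0$, so they are suitable.
Otherwise all neighbors of $x$ are at distance at least $3$ from $P$.
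A set of size two in the support of $\nu_y$ can contain $x$ only if $y$ is the parent of $x$, so all other neighbors are suitable.
\end{proof}

\subsection{The graph $G$}
Fix $1\le d\le2\Delta-1$.
For the rest of the proof, $B$ is a graph from Lemma~\ref{lem:base} of girth at least $g_0$, and
\[
\cF=\{F\subseteq E(B):|F|\le d-1\}.
\]
For each $F\in\cF$, take $\omega_F$, $P_F$, $U_F$, and $\nu_{F,y}$ from Lemma~\ref{lem:scheme}.
We say \emph{$F$-fractional} for fractional with respect to $\omega_F$.
Define a template over $B$ by
\[
\cT=\{0,1\}^{\cF},\qquad\mu_y=\bigotimes_{F\in\cF}\nu_{F,y}.
\]
Under $\mu_y$, write $\xi_{F,x}$ for the $F$th bit of the type at $x\in N[y]$.
By (S1), the law of $(\xi_{F,x},\xi_{F,y})$ for an edge $xy$ is determined by $\omega_F(x)$ and $\omega_F(y)$.
So the marginals agree as required.

Let $G$ be the random graph of this template.
Let $X_F$ be the set of vertices of $G$ whose type has $F$th bit $1$, and put $\widetilde P_F=\bigcup_{p\in P_F}V_p$.
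By (S3), all the sets $X_F\cup\widetilde P_F$ have the same size
\[
\gamma_0=\frac{|G|}{\Delta+1}+C_0n .
\]

\begin{lemma}\label{lem:survive}
For every set $F'$ of at most $d-1$ edges of $G$, we have $\gamma(G-F')\le\gamma_0$.
\end{lemma}
\begin{proof}
Let $F\in\cF$ be the projection of $F'$ to $B$, and use (S2).
No edge of $F'$ meets $X_F$, so $X_F$ dominates in $G-F'$ every vertex that does not lie over $U_F$.
The set $\widetilde P_F$ dominates the vertices over $U_F$ without using an edge over $F$.
\end{proof}

\section{The Minimum Dominating Sets}\label{sec:minimum}
Our main task is now to show that $\gamma(G)=\gamma_0$.
Since $|\cF|$ grows with $B$, it is essential that the constants below do not depend on $B$.

A \emph{cell} is a nonempty set consisting of all vertices of $G$ with a given fiber and a given type.
We apply Lemma~\ref{lem:product} to two kinds of pairs under $\mu_y$:
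\begin{itemize}
\item the pairs $(\xi_{F,x},\xi_{F,y})$, where $x$ is a neighbor of $y$;
\item the pairs $(\xi_{F,x},\xi_{F,x'})$ conditioned on the value of $\xi_{F,y}$, where $x$ and $x'$ are distinct neighbors of $y$.
\end{itemize}
The first kind describes the types at the ends of a uniformly random edge over $xy$.
The second describes the types of two neighbors of a uniformly random vertex of a cell.
In both cases the pairs for different $F$ are independent.

By (S1), the laws of these pairs belong to a finite set that depends only on $\Delta$.
If neither bit of a pair is constant, then both vertices are $F$-fractional, and any conditioning is on $\xi_{F,y}=0$.
By (S5), the pair then takes each of the values $(1,0)$, $(0,1)$, and $(0,0)$, so its correlation is not $\pm1$.
Hence Lemma~\ref{lem:product} applies, and $\rho$ and $\kappa$ are constants.

\subsection{Small subgraphs are sparse}

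\begin{lemma}\label{lem:sparse}
There is a constant $\delta_1>0$ such that whp $G$ has no $\frac15$-dense subgraph with at most $\delta_1|G|$ vertices.
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:dense} for $\eps=1/5$.
Suppose that $W$ is a minimally $\frac15$-dense subgraph with $|W|\le\delta_1|G|$.
Put $m=e(W)$ and $\alpha=1/(13(3\Delta+1))$.
We show that most of $W$ is concentrated in few classes, then in few cells, and then in few fibers.

\emph{Classes.}
Put $\theta_1=e^{-C/\alpha}$.
Call a class, and its half-edges, \emph{heavy} if $W$ contains at least a $\theta_1$-fraction of its edges.
Since $L(W)\le Cm$, at most $\alpha m$ edges of $W$ lie in classes that are not heavy.
As $W$ has minimum degree at least two, all but at most $2\alpha m$ of its vertices have two heavy half-edges.

\emph{Cells.}
Let $\Lambda\subseteq V_y$ be a cell, and put $t=|\Lambda\cap V(W)|/|\Lambda|$.
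For $x\in N(y)$, the half-edges $(v,x)$ with $v\in\Lambda$ form a union of sides.
So at most a $(t/\theta_1)$-fraction of them are heavy.
Within $\Lambda$, whether $(v,x)$ is heavy depends only on the type of the neighbor of $v$ over $x$.
By Lemma~\ref{lem:product}(b), the number of vertices of $\Lambda$ with two heavy half-edges is at most
\[
\Delta^2(t/\theta_1)^{1+2\kappa}|\Lambda|=\Delta^2\theta_1^{-1-2\kappa}\,t^{2\kappa}\,|\Lambda\cap V(W)| .
\]
Choose a constant $\theta_2>0$ with $\Delta^2\theta_1^{-1-2\kappa}\theta_2^{2\kappa}\le\alpha$, and call $\Lambda$ \emph{rich} if $t\ge\theta_2$.
At most $2\alpha m+\alpha|W|\le3\alpha m$ vertices of $W$ lie outside rich cells.
Hence all but at most $3\Delta\alpha m$ edges of $W$ have both ends in rich cells.

\emph{Fibers.}
Put $t_x=|V_x\cap V(W)|/n$.
Rich cells fill at most a $(t_x/\theta_2)$-fraction of $V_x$.
By Lemma~\ref{lem:product}(b), the number of edges over $xy$ with both ends in rich cells is at most
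\[
n\bigl(t_xt_y/\theta_2^2\bigr)^{1/2+\kappa}\le n\,\theta_2^{-1-2\kappa}\min\{t_x,t_y\}^\kappa(t_x+t_y).
\]
Choose a constant $\theta_3>0$ with $\Delta\theta_2^{-1-2\kappa}\theta_3^\kappa\le\alpha$, and let $A=\{x:t_x\ge\theta_3\}$.
Summed over the edges $xy$ that are not inside $A$, the last bound is at most $\alpha|W|\le\alpha m$.
So at least $m-(3\Delta+1)\alpha m=\frac{12}{13}m$ edges of $W$ lie over $B[A]$.

Set $\delta_1=\delta_0\theta_3$. Then $|A|\le|W|/(n\theta_3)\le\delta_0|B|$.
The edges over $xy$ form a matching.
By (B2), the number of edges of $W$ over $B[A]$ is therefore at most
\[
n\!\!\sum_{xy\in E(B[A])}\!\!\min\{t_x,t_y\}=n\int_0^1e\bigl(B[\{x\in A:t_x>u\}]\bigr)\,du\le\tfrac{11}{10}|W|\le\tfrac{11}{12}m .
\]
This contradicts $\frac{12}{13}>\frac{11}{12}$.
\end{proof}

\subsection{Almost perfect codes are close to planted sets}
For $y\in V(B)$, let $I_F(y)$ be the set of $F$-fractional vertices in $N[y]$.
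By (S5), it is empty or has at least three elements, and each of its singletons has positive probability under $\nu_{F,y}$.
Evaluating at these singletons shows that
\begin{equation}\label{eq:equal}
\text{if }\sum_{x\in I_F(y)}a_x\xi_{F,x}\text{ is constant under }\mu_y,\text{ then all the }a_x\text{ are equal.}
\end{equation}
For a real function $f_x$ of the type at $x$, let $f_x^{\le1}$ be its orthogonal projection onto the affine functions of the independent bits $(\xi_{F,x})_{F\in\cF}$.

\begin{lemma}\label{lem:linear}
There is a constant $\lambda>0$ such that, for every $y\in V(B)$ and all real functions $f_x$ of the types at $x\in N[y]$,
\[
\E_{\mu_y}\Bigl(\sum_{x\in N[y]}f_x-1\Bigr)^2\ge\lambda\sum_{x\in N[y]}\bigl\|f_x-f_x^{\le1}\bigr\|_2^2 .
\]
\end{lemma}
\begin{proof}
For $S\subseteq\cF$, let $I_S$ be the set of $x\in N[y]$ that are $F$-fractional for all $F\in S$.
For $x\in I_S$, let $\chi_{S,x}$ be the product of the standardizations of the bits $\xi_{F,x}$ with $F\in S$.
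Let $\Gamma_S$ be the Gram matrix of $(\chi_{S,x})_{x\in I_S}$.
By independence, $\chi_{S,x}$ and $\chi_{S',x'}$ are orthogonal whenever $S\ne S'$.
Expanding each $f_x$, we see that it suffices to bound the eigenvalues of $\Gamma_S$ from below by $\lambda$ for all $|S|\ge2$.

First let $S=\{F,F'\}$, and write $\bar\xi=\xi-\E\xi$.
Suppose that $\sum_{x\in I_S}a_x\bar\xi_{F,x}\bar\xi_{F',x}=0$ almost surely, with some $a_x\ne0$.
Put $a_x=0$ on $I_F(y)\setminus I_S$.
For each outcome of the coordinate $F'$, the numbers $a_x\bar\xi_{F',x}$ with $x\in I_F(y)$ are all equal by \eqref{eq:equal}.
Since $\bar\xi_{F',x}$ never vanishes for $x\in I_S$, they are all nonzero.
Hence $I_S=I_F(y)$, and this set contains distinct vertices $x,x',x''$.
The ratio $\bar\xi_{F',x}/\bar\xi_{F',x'}$ equals $a_{x'}/a_x$ for every outcome.
But it is negative for the outcome $\{x\}$ and positive for the outcome $\{x''\}$.
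So $\Gamma_S$ is positive definite.
By (S1), these matrices come from a finite list depending only on $\Delta$. Their eigenvalues are therefore at least a constant $\lambda>0$.

For larger $S$, the matrix $\Gamma_S$ is an entrywise product $A\circ A'$.
Here $A$ is a principal submatrix of some $\Gamma_{\{F,F'\}}$, and $A'$ is positive semidefinite with unit diagonal.
By the Schur product theorem, $\Gamma_S-\lambda\,\mathrm{Id}=(A-\lambda\,\mathrm{Id})\circ A'$ is positive semidefinite.
\end{proof}

\begin{lemma}\label{lem:close}
For every $\zeta>0$ there are $\eta>0$ and $g_1$, depending only on $\Delta$ and $\zeta$, with the following property.
If $B$ has girth at least $g_1$, then whp every $\eta$-perfect set $D$ in $G$ satisfies $|D\mathbin\triangle X_F|\le\zeta|G|$ for some $F\in\cF$.
\end{lemma}
\begin{proof}
Here $o(1)$ tends to $0$ with $\eta$, uniformly in $B$, $n$, and $D$.
We assume the conclusion of Lemma~\ref{lem:entropy}.

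\emph{Passing to cells.}
For each $y\in V(B)$, fix two neighbors $x_1,x_2$, and put $p_i(v)=p_D(v,x_i)$ for $v\in V_y$.
With respect to a uniformly random vertex, $\|1_D-p_i\|_2=o(1)$ for $i=1,2$. Thus $\|p_1-p_2\|_2=o(1)$.
Within a cell, $p_i(v)$ depends only on the type of the neighbor of $v$ over $x_i$.
Applying Lemma~\ref{lem:product}(a) in each cell gives
\[
\E\Var(p_1\mid\text{cell})\le(1-\rho)^{-1}\|p_1-p_2\|_2^2=o(1).
\]
Rounding $\E(p_1\mid\text{cell})$ yields a union of cells that differs from $D$ in $o(1)|G|$ vertices.
This union is $o(1)$-perfect.
Let $f_x$ be its indicator on $V_x$, viewed as a function of the type.

\emph{Passing to one bit in each fiber.}
The average over $y$ of the left side in Lemma~\ref{lem:linear} is $o(1)$.
So the average over $x$ of $\|f_x-f_x^{\le1}\|_2$ is $o(1)$.
By Lemma~\ref{lem:fkn}, there are functions $f_x^*$, each equal to $0$, $1$, some $\xi_{F,x}$, or some $1-\xi_{F,x}$, that define a set $D^*$ with $|D\mathbin\triangle D^*|=o(1)|G|$.

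Call $y\in V(B)$ \emph{good} if $\sum_{x\in N[y]}f_x^*=1$ almost surely under $\mu_y$, and \emph{bad} otherwise.
This sum involves at most $\Delta+1$ coordinates $F$.
At a bad vertex it therefore differs from $1$ with probability at least $M^{-\Delta-1}$.
Since $D^*$ is $o(1)$-perfect, there are only $o(1)|B|$ bad vertices.

\emph{The same bit is used almost everywhere.}
Let $A_F$ be the set of $x\in V(B)$ for which $f_x^*$ is a nonconstant function of $\xi_{F,x}$.
These sets are disjoint, and $A_F$ consists of $F$-fractional vertices.
Let $y\in A_F$ be good.
The contributions of different coordinates to $\sum_{x\in N[y]}f^*_x$ are independent, so each is constant.
By \eqref{eq:equal}, either $f_x^*=\xi_{F,x}$ for all $x\in I_F(y)$, or $f_x^*=1-\xi_{F,x}$ for all $x\in I_F(y)$.
In the second case the sum would be at least $2$ on a singleton outcome.
Hence $f_y^*=\xi_{F,y}$, and all $F$-fractional neighbors of $y$ lie in $A_F$.
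By (S5), at most one neighbor of $y$ is not $F$-fractional.

By (S6), at most a constant number $C_1$ of edges meet vertices that are not $F$-fractional.
Let $\partial A_F$ be the number of edges leaving $A_F$, and let $\bad(F)$ be the number of bad vertices in $A_F$. We have shown that
\begin{equation}\label{eq:boundary}
\partial A_F\le\Delta\bad(F)+\min\{|A_F|,C_1\}.
\end{equation}
Take $g_1>2C_1/\delta_0$, and suppose that $|A_F|\le|B|/2$.
If $|A_F|\le2C_1/\delta_0$, then $A_F$ induces a forest, so $\partial A_F\ge(\Delta-2)|A_F|\ge2|A_F|$.
Otherwise (B1) gives $\partial A_F\ge\delta_0|A_F|\ge C_1+\delta_0|A_F|/2$.
In both cases \eqref{eq:boundary} yields $|A_F|\le2\Delta\bad(F)/\delta_0$.

If every $A_F$ had size at most $|B|/2$, their union would thus have size $o(1)|B|$.
Then $\{x:f_x^*\equiv1\}$ would be an $o(1)$-perfect set in $B$, contrary to (B3).
So some $A_F$ has size greater than $|B|/2$.
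By (B1) and \eqref{eq:boundary}, its complement has at most $o(1)|B|+C_1/\delta_0$ vertices.
The sets $D^*$ and $X_F$ agree over every good vertex of $A_F$. Hence
\[
|D\mathbin\triangle X_F|\le\Bigl(o(1)+\frac{C_1}{\delta_0|B|}\Bigr)|G| .
\]
Since $|B|\ge g_1$, this is at most $\zeta|G|$ for small $\eta$ and large $g_1$.
\end{proof}

\subsection{The exact domination and bondage numbers}

\begin{lemma}\label{lem:exact}
If the girth of $B$ is large enough, then whp $\gamma(G)=\gamma_0$, and every minimum dominating set consists of $X_F$ and one vertex of $N[w]$ for each $w\in\widetilde P_F$, for some $F\in\cF$.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemma~\ref{lem:sparse} and of Lemma~\ref{lem:close} with $\zeta=\delta_1/5$.
Let $D$ be a dominating set with $|D|\le\gamma_0$; one exists by Lemma~\ref{lem:survive}.
Then
\[
\sum_{v\in V(G)}\bigl(|N[v]\cap D|-1\bigr)=(\Delta+1)|D|-|G|\le\frac{(\Delta+1)C_0}{|B|}\,|G| .
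\]
All summands are nonnegative integers, so $D$ is $\eta$-perfect when $B$ is large.
Choose $F$ with $|D\mathbin\triangle X_F|\le\delta_1|G|/5$, and put $S=X_F\setminus D$.

By (S2), the sets $N[w]$ with $w\in\widetilde P_F$ miss $X_F$.
They are also pairwise disjoint, since distinct vertices of one fiber have disjoint closed neighborhoods and distinct vertices of $P_F$ are at distance at least $3$.
Choose a vertex of $D$ in each of them, and let $T$ be the set of the remaining vertices of $D\setminus X_F$.
Then $|D|=\gamma_0-|S|+|T|$, so $|T|\le|S|$.

Suppose that $S\ne\emptyset$.
For each $v\in S$, take its three neighbors over the vertices provided by (S4), and let $Y$ be the set of all these neighbors.
Each such neighbor $u$ satisfies $N[u]\cap X_F=\{v\}$.
Hence $|Y|=3|S|$, the set $Y$ misses $X_F$, and no vertex of $Y$ is dominated by $D\cap X_F$.
Every vertex of $Y$ is at distance at least $3$ from $\widetilde P_F$, so it must be dominated by $T$.

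Form a subgraph $W$ on $S\cup Y\cup T$ from the $3|S|$ chosen edges between $S$ and $Y$, together with one edge from each vertex of $Y\setminus T$ to $T$.
With $k=|Y\setminus T|$, we have
\[
e(W)=3|S|+k,\qquad|W|=|S|+k+|T|\le2|S|+k\le5|S|\le\delta_1|G| .
\]
Thus $e(W)-|W|\ge|S|\ge|W|/5$, contradicting Lemma~\ref{lem:sparse}.
So $S=T=\emptyset$, as required.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Take $B$ from Lemma~\ref{lem:base} with sufficiently large girth, at least $g$.
Then take $n$ large, and fix a graph $G$ that satisfies the conclusion of Lemma~\ref{lem:exact}.
It is bipartite and $\Delta$-regular, and its girth is at least $g$.
Since $\gamma(G)=\gamma_0$, Lemma~\ref{lem:survive} gives $b(G)\ge d$.

For the reverse inequality, choose vertices $y_1,\dots,y_d$ of $B$ at pairwise distance greater than $2R+5$, and a neighbor $x_j$ of each $y_j$.
By (S5) and the definition of $\mu_{y_j}$ as a product, there is a vertex $v_j\in V_{y_j}$ whose star has outcome $\{x_j\}$ in every coordinate $F$ for which $x_j$ is $F$-fractional.
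Let $u_j$ be the neighbor of $v_j$ over $x_j$, and put $F'=\{u_1v_1,\dots,u_dv_d\}$.

Let $D$ be a minimum dominating set of $G$, and let $F$ be as in Lemma~\ref{lem:exact}.
Each edge of $F$ is within distance $R+2$ of at most one $y_j$, and $|F|<d$.
So some $y_j$ is at distance greater than $R+2$ from all endpoints of $F$.
By (S6), all vertices within distance $2$ of $y_j$ are $F$-fractional.
In particular $x_j$ is $F$-fractional, and $y_j$ is at distance at least $3$ from $P_F$, whose vertices have weight $0$.
Hence $N[v_j]\cap D=\{u_j\}$, and $D$ does not dominate $G-F'$.
Every dominating set of $G-F'$ also dominates $G$, so $\gamma(G-F')>\gamma(G)$. Thus $b(G)=d$.

Finally, the domination number is additive over components, so $b(G)$ is the least bondage number of a component of $G$.
A component attaining it is the required graph.
\end{proof}

\section{Concluding Remarks}
The graphs constructed here are very large, because the number of types is exponential in $|\cF|$.
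It would be interesting to know how few vertices a graph with $b(G)=2\Delta-1$ can have, and whether such graphs can be given explicitly for all $\Delta$.
Our proof uses $\Delta\ge4$ in several places, and we do not know whether cubic graphs with bondage number $5$ can have arbitrarily large girth.

On the algorithmic side, our result shows that, among graphs of maximum degree $\Delta$, the question ``$b(G)\le d$?'' always has a positive answer if and only if $d\ge2\Delta-1$.
The $\Theta_2^{\mathrm P}$-hardness reductions of Hamada et al.~\cite{HMO} produce graphs of unbounded degree.
We leave open whether the problem remains $\Theta_2^{\mathrm P}$-hard for fixed $\Delta\ge3$ at the last nontrivial value $d=2\Delta-2$.

\begin{thebibliography}{99}

\bibitem{AG}
Ahlswede, R., G\'acs, P.: Spreading of sets in product spaces and hypercontraction of the Markov operator. Ann. Probab. \textbf{4}, 925--939 (1976)

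\bibitem{ADFS}
Alon, N., Dinur, I., Friedgut, E., Sudakov, B.: Graph products, Fourier analysis and spectral techniques. Geom. Funct. Anal. \textbf{14}, 913--940 (2004)

\bibitem{AL02}
Amit, A., Linial, N.: Random graph coverings I: General theory and graph connectivity. Combinatorica \textbf{22}, 1--18 (2002)

\bibitem{AL06}
Amit, A., Linial, N.: Random lifts of graphs: Edge expansion. Combin. Probab. Comput. \textbf{15}, 317--332 (2006)

\bibitem{BS}
Backhausz, \'A., Szegedy, B.: On large-girth regular graphs and random processes on trees. Random Struct. Algorithms \textbf{53}, 389--416 (2018)

\bibitem{BHNS}
Bauer, D., Harary, F., Nieminen, J., Suffel, C.L.: Domination alteration sets in graphs. Discrete Math. \textbf{47}, 153--161 (1983)

\bibitem{FJKR}
Fink, J.F., Jacobson, M.S., Kinch, L.F., Roberts, J.: The bondage number of a graph. Discrete Math. \textbf{86}, 47--57 (1990)

\bibitem{FKN}
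Friedgut, E., Kalai, G., Naor, A.: Boolean functions whose Fourier transform is concentrated on the first two levels. Adv. Appl. Math. \textbf{29}, 427--437 (2002)

\bibitem{GZ}
Gagarin, A., Zverovich, V.: The bondage number of graphs on topological surfaces and Teschner's conjecture. Discrete Math. \textbf{313}, 796--808 (2013)

\bibitem{GJR}
Greenhill, C., Janson, S., Ruci\'nski, A.: On the number of perfect matchings in random lifts. Combin. Probab. Comput. \textbf{19}, 791--817 (2010)

\bibitem{HMO}
Hamada, S., Morimoto, H., Ono, H.: Computational complexity of the bondage problem. arXiv:2611.38042 (2026)

\bibitem{HR94}
Hartnell, B.L., Rall, D.F.: Bounds on the bondage number of a graph. Discrete Math. \textbf{128}, 173--177 (1994)

\bibitem{HR99}
Hartnell, B.L., Rall, D.F.: A bound on the size of a graph with given order and bondage number. Discrete Math. \textbf{197/198}, 409--413 (1999)

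\bibitem{JOW}
Jendrej, J., Oleszkiewicz, K., Wojtaszczyk, J.O.: On some extensions of the FKN theorem. Theory Comput. \textbf{11}, 445--469 (2015)

\bibitem{KY}
Kang, L., Yuan, J.: Bondage number of planar graphs. Discrete Math. \textbf{222}, 191--198 (2000)

\bibitem{KuY}
Kunisky, D., Yu, X.: Computational hardness of detecting graph lifts and certifying lift-monotone properties of random regular graphs. arXiv:2404.17012 (2024)

\bibitem{Sri}
Srivastava, P.R.: The truncated octahedral graph has bondage number five. arXiv:2609.02477 (2026)

\bibitem{T93}
Teschner, U.: A counterexample to a conjecture on the bondage number of a graph. Discrete Math. \textbf{122}, 393--395 (1993)

\bibitem{T95}
Teschner, U.: A new upper bound for the bondage number of graphs with small domination number. Australas. J. Combin. \textbf{12}, 27--35 (1995)

\bibitem{T96}
Teschner, U.: The bondage number of a graph $G$ can be much greater than $\Delta(G)$. Ars Combin. \textbf{43}, 81--87 (1996)

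\bibitem{Xu}
Xu, J.-M.: On bondage numbers of graphs: A survey with some comments. Int. J. Combin. \textbf{2013}, Article 595210 (2013)

\bibitem{Yav}
Yavari, Y.: A counterexample to Teschner's bondage-number conjecture. arXiv:2609.04257 (2026)

\end{thebibliography}
\end{document}
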